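\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[String topology and the geometric decomposition]{String Topology Determines the Geometric Decomposition of a Three Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

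\begin{abstract}
Let $M$ be a closed oriented prime $3$-manifold. We regard the homology of its free loop space as an abstract algebra, with the loop product and the rotation operator but no preferred basis. We prove that this algebra determines the Thurston geometry of $M$ when there is one. Otherwise it determines the graph of the torus decomposition, the type of each piece, and the intersection number of the fibers on every torus between Seifert pieces. For homology spheres with hyperbolic pieces it records nothing beyond the graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the Statement of the Main Theorem}

Let $M$ be a closed, connected, oriented $3$-manifold with fundamental group $\pi$ and free loop space $\LL M$. We write $\HH_i=\HH_i(M)=H_i(\LL M;\C)$. Chas and Sullivan \cite{CS} studied two operations on this homology, the loop product and the operator induced by rotating loops:
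\[
\bullet:\HH_i\otimes\HH_j\to\HH_{i+j-3},\qquad \Delta:\HH_i\to\HH_{i+1}.
\]
An \emph{isomorphism of loop homologies} is a linear isomorphism that preserves degrees and commutes with $\bullet$ and $\Delta$. It need not respect the components of $\LL M$, the constant loops, or the basis of $\HH_0$ formed by conjugacy classes. An isomorphism over $\Z$ or $\Q$ gives one over $\C$.

Abbaspour \cite{Ab} proved that the loop product detects hyperbolicity. Its restriction to the kernel of the evaluation map vanishes, for $M$ and all its finite covers, exactly when $M$ is aspherical and $\pi$ contains no $\Z^2$. His proof passes through the torus decomposition, and one asks whether the decomposition itself can be read from the algebra.

Chas and Gadgil \cite{CG} proposed to recognize its graph, with the hyperbolic and Seifert vertices, from the string bracket. They supplied a two dimensional ingredient by counting the terms of Goldman brackets in the basis of conjugacy classes. We know of no published proof of the three dimensional statement. Here we prove it without using a basis, and we also recover how the Seifert fibrations meet.

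We use geometrization in the following form (see \cite[Chapter 1]{AFW}).

\medskip
\noindent\textbf{Geometrization Theorem.} \emph{A prime $M$ either admits one of the eight Thurston geometries, or contains a nonempty family $\cS$ of disjoint incompressible tori and Klein bottles such that each component of $M\setminus\cS$ has a complete $H^3$ or $H^2\times\R$ structure of finite volume. A minimal such family is unique up to isotopy.}

\begin{definition}
Let $M$ be prime and not geometric, and let $\cS$ be minimal. The \emph{decomposition graph} $G(M)$ has edge set $\cS$. Its vertices $P$ carry labels $r(P)$:
\begin{itemize}
\item each hyperbolic piece gives a vertex with $r=0$;
\item each $H^2\times\R$ piece, called a \emph{Seifert piece}, gives a vertex with $r=1$;
\item the regular neighborhood of each Klein bottle gives a vertex of valence one with $r=2$.
\end{itemize}
If both ends of an edge $S$ have $r=1$, then $\iota(S)\geq1$ denotes the absolute intersection number on $S$ of the regular fibers from its two sides.
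\end{definition}

Thus $G(M)$ is the JSJ graph. For a hyperbolic $M$ we let $G(M)$ be a single vertex.

\begin{theorem}[Main Theorem]\label{main}
Let $M$ and $M'$ be closed oriented prime $3$-manifolds with isomorphic loop homologies.
\begin{enumerate}
\item[(i)] If $M$ is geometric, then $M'$ has the same geometry.
\item[(ii)] If $M$ is not geometric, there is an isomorphism of graphs $G(M)\to G(M')$ that preserves $r$ and $\iota$.
\end{enumerate}
\end{theorem}

The next theorem shows that the conclusion cannot be strengthened to a homeomorphism, whether the pieces are hyperbolic or Seifert.

\begin{theorem}\label{sharp}
\textup{(i)} Let $M$ and $M'$ be aspherical integer homology spheres with only hyperbolic pieces. Their loop homologies are isomorphic, over $\Z$ or over $\C$, if and only if the trees $G(M)$ and $G(M')$ are isomorphic.

\textup{(ii)} Let $M_k$ be the circle bundle of Euler number $k$ over a closed oriented surface $\Sigma$ with $\chi(\Sigma)<0$. If $k,k'\neq0$ and $k\equiv k'\pmod{\chi(\Sigma)}$, then $M_k$ and $M_{k'}$ have isomorphic loop homologies over $\Q$.
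\end{theorem}

We do not treat connected sums, and we do not decide whether the base orbifolds of the Seifert pieces are determined.

We now fix notation. If $M$ is aspherical, then
\[
\HH_*=\bigoplus_{[g]}H_*(Z(g);\C),
\]
where $[g]$ runs over the conjugacy classes of $\pi$ and $Z(g)$ is the centralizer. An element $u\in Z(g)$ gives a class $(g,u)\in\HH_1$. An oriented subgroup $\Lambda\cong\Z^2$ containing $g$ gives a class $[\Lambda]_g\in\HH_2$. We have $\Delta[g]=(g,g)$. The class $\Delta(g,u)$ is a nonzero multiple of $[\langle g,u\rangle]_g$ if $\langle g,u\rangle\cong\Z^2$, and it is zero otherwise. Put
\[
V=\HH_0,\qquad \fL=\Delta\HH_1,\qquad \xi\cdot x=\xi\bullet\Delta x\quad(\xi\in\fL,\ x\in V).
\]
So $\fL$ is spanned by the classes $[\Lambda]_g$ with $g\ne1$, and every isomorphism respects its action on $V$. Loop products are computed by intersecting the cycles of marked points and composing the loops over the intersection \cite{CS}. In particular a product vanishes if these cycles can be made disjoint.

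\begin{example}
The following case shows the idea of the proof. Let $M$ be two pieces glued along a torus with group $\Lambda$. The classes $[\Lambda]_g$ act on $V$ by commuting operators, which insert $g$ where a loop crosses the torus. A generic loop with $2n$ crossings generates a module over the algebra of these operators. If both pieces are hyperbolic, the support of this module has dimension $4n$, two parameters for each crossing. If one piece is Seifert, its fiber slides from one crossing to the next and the dimension drops to $3n$. Such dimensions make no reference to a basis.
\end{example}

The operators are an algebraic form of Goldman's twist flows \cite{Go}, and the normal forms we use for them are of the kind found in \cite{Ab} and \cite{Ch}. The argument with large powers in Section \ref{seifert} follows Chas and Gadgil \cite{CG} and Kabiraj \cite{Ka}. Theorem \ref{sharp}(ii) rests on the additivity of the winding number under the Goldman bracket, due to Bakhira and Cooper \cite{BC}.

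\section{Geometric 3-Manifolds}

We refer to \cite{Sc} for the structure of geometric manifolds.

\begin{lemma}\label{nonasph}
A prime $M$ is aspherical if and only if $\HH_i=0$ for all $i>3$. If it is not aspherical, then it is spherical when $\dim V<\infty$, and it is $S^1\times S^2$ otherwise.
\end{lemma}

\begin{proof}
In the aspherical case each component of $\LL M$ is homotopy equivalent to a cover of $M$. The spaces $\LL S^2$ and $\LL S^3$ have rational homology in arbitrarily high degrees, and $\LL(S^1\times S^2)=\LL S^1\times\LL S^2$. If $M=S^3/\pi$ with $\pi\subset SO(4)$, the contractible loops form $\LL S^3/\pi$. Since $SO(4)$ is connected, this has the rational homology of $\LL S^3$. Finally, $\dim V$ is the number of conjugacy classes of $\pi$.
\end{proof}

Let $M$ be aspherical and put $R=\HH_3$. The class $[g]$ contributes to $R$ exactly when $Z(g)$ has finite index, and the generator is then the corresponding finite cover. Two covers intersect in their fiber product. Hence $R$ is the center of $\C[\pi]$, and it acts on $V$ by multiplication.

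\begin{proposition}\label{geom}
Let $M$ be aspherical and geometric.
\begin{enumerate}
\item[(i)] If $M$ is flat, then $R$ has Krull dimension $3$.
\item[(ii)] For $H^2\times\R$, $\widetilde{SL}_2$ and $Nil$, the Krull dimension is $1$. The map $\Delta:\HH_2\to\HH_3$ is nonzero only for the first of these. The rank of $V$ over $R$ is infinite for the second and finite for the third.
\item[(iii)] For $H^3$ and $Sol$ we have $R=\C$. For $H^3$ we have $\fL=0$. For $Sol$ we have $\fL\ne0$, and each element of $V$ lies in a finite dimensional $\fL$-invariant subspace.
\end{enumerate}
\end{proposition}

\begin{proof}
The elements with finite conjugacy class form the translation lattice in case (i), the fiber group $\langle h\rangle$ in case (ii), and the trivial group in case (iii). This gives the Krull dimensions.

(ii) Let $M^+$ be the cover of degree at most $2$ on which the fibers can be oriented. For $n\neq0$ the component of $h^n$ is homotopy equivalent to $M^+$, and $\Delta$ acts on it as $n$ times the sweep by the circle action. The sweep of $a\in H_2(M^+)$ is $\pm(a\cdot h)[M^+]$. It is nonzero for some $a$ exactly when the Euler number vanishes, that is, for $H^2\times\R$.

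The module $V$ is a direct sum over the conjugacy classes of $\pi/\langle h\rangle$. Each summand is spanned by the classes $[gh^n]$, $n\in\Z$, for some $g$, and is finitely generated over $R$. Suppose the image of $g$ has infinite order.

For $\widetilde{SL}_2$, the elements whose images commute with that of $g$ form a group with an abelian subgroup of index at most $2$. So $n\mapsto[gh^n]$ is at most two to one and the summand has positive rank. There are infinitely many such summands.

For $Nil$, there is $N\neq0$ with $[gh^n]=[gh^{n+N}]$ for all $n$, so the summand is torsion. Only finitely many summands remain, as the base group has finitely many conjugacy classes of finite order.

(iii) A closed hyperbolic group contains no $\Z^2$. In the $Sol$ case there is a normal subgroup $\Lambda\cong\Z^2$ that contains every rank $2$ abelian subgroup, with $\pi/\Lambda$ infinite cyclic or infinite dihedral. Some $g\in\Lambda$ has $Z(g)=\Lambda$, so $\fL\neq0$.

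If $\gamma$ has finite order in $\pi/\Lambda$, it can be pushed off the torus and $\fL\cdot[\gamma]=0$. Otherwise $\gamma$ acts on $\Lambda$ by a hyperbolic matrix. Then the coset $\Lambda\gamma$ meets only finitely many conjugacy classes, and their span is $\fL$-invariant.
\end{proof}

\section{The Tree of the Decomposition}

In this section and the next two, $M$ is prime and not geometric. Let $\cT$ be the tree dual to the preimage of $\cS$ in the universal cover. Its edges are oriented, and $\bar e$ is the reverse of $e$. The vertices of $G(M)$ with $r=2$ do not appear in $\cT$. Instead, each edge over a Klein bottle is reversed by an element of $\pi$.

The stabilizer $\Lambda_e$ of an oriented edge is $\Z^2$, and we orient it using $e$. Let $\pi_v$ be the stabilizer of a vertex $v$. Let $\Phi_v\subset\pi_v$ be trivial if the piece is hyperbolic, and be generated by the regular fiber $h_v$ if it is Seifert. Let $\pi_v^+$ be the centralizer of $\Phi_v$ in $\pi_v$; it has index at most $2$. The following facts are standard consequences of the structure of cusps and the minimality of $\cS$ (see \cite[Chapters 1 and 2]{AFW}).

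\begin{enumerate}
\item[(T1)] If $e\neq e'$ both start at $v$, then $\Lambda_e\cap\Lambda_{e'}=\Phi_v$. This is a direct summand of $\Lambda_e$.
\item[(T2)] If $v$ and $w$ are adjacent, then $\Phi_v\cap\Phi_w=1$.
\item[(T3)] If $e$ ends at $v$ and $e'$ starts at $v$, the pairs $(e,ue')$ with $u\in\pi_v^+$ lie in infinitely many $\pi$-orbits.
\end{enumerate}

By (T1) and (T2), the fixed set of a nontrivial element has diameter at most $2$. Hence a translation of $\cT$ has cyclic centralizer, and the centralizer of any other nontrivial element fixes a vertex or the midpoint of an edge. In particular $R=\C$.

Let $\gamma$ be a translation of length $m$. We list the edges of its axis in order as $e_p$, $p\in\Z$, so that $e_{p+m}=\gamma e_p$. Let $v_p$ be the vertex between $e_p$ and $e_{p+1}$. The \emph{turns} of $\gamma$ are the $\pi$-orbits of the pairs $(e_p,e_{p+1})$. We call $\gamma$ \emph{asymmetric} if its sequence of turns has no period smaller than $m$. Let $F(\gamma)\subset\cS$ be the set of surfaces under the $e_p$. It is a connected set of edges of $G(M)$.

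\begin{lemma}\label{realize}
Let $F$ be a nonempty connected set of edges of $G(M)$. There are asymmetric translations $\gamma$ of arbitrarily large length with $F(\gamma)=F$. Any given turn between edges over $F$ can be required to occur in $\gamma$.
\end{lemma}

\begin{proof}
Take a cyclic sequence of turns in which the second edge of each lies in the orbit of the first edge of the next. Laying these turns end to end gives the axis of a translation. By (T3) every closed walk, with backtracking allowed, comes from such a sequence. Also by (T3), one of its turns can be chosen different from all the others.
\end{proof}

Let $\fz\subset\fL$ be the span of the classes $[\Lambda_e]_g$ with $g\neq1$. To describe its elements, let $\fF$ be the space of families $f=(f_e)$, indexed by the edges of $\cT$, such that $f_e\in\C[\Lambda_e]$ has no constant term and
\[
f_{\bar e}=-f_e,\qquad f_{ue}=uf_eu^{-1}\quad(u\in\pi).
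\]
Choose an edge $e$ over each surface and replace each $g$ in $f_e$ by $[\Lambda_e]_g$. Add the results, with weight $1$ for a torus and $1/2$ for a Klein bottle. This defines a surjection $z:\fF\to\fz$.

For $S\in\cS$ let $T_S$ be $S$ itself if it is a torus, and the boundary of its regular neighborhood otherwise.

\begin{lemma}\label{formula}
\textup{(i)} If $\gamma$ is a translation of length $m$, then $z(f)\cdot[\gamma]=\sum_{p=1}^m[f_{e_p}\gamma]$.

\textup{(ii)} If $g$ is not a translation, then $\fz\cdot[g]=0$. If also $g\neq1$, then $\fz\bullet H_1(Z(g))=0$.

\textup{(iii)} For a class $a\in H_1(M)$ of constant loops, $z(f)\bullet a=\pm\sum_S(a\cdot T_S)[f_e]$, where $e$ is the chosen edge over $S$.
\end{lemma}

\begin{proof}
In (i), represent $\gamma$ by a curve that crosses $\cS$ in $m$ points, and compose loops at the crossings. A crossing of a Klein bottle $S$ meets $T_S$ twice, which accounts for the weight $1/2$. A sign common to all terms is absorbed in the orientation of the $\Lambda_e$.

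In (ii) the marked points can be moved into a piece or onto a Klein bottle, and so off the tori $T_S$. Part (iii) follows from the definition of the product.
\end{proof}

\section{Seifert Pieces}\label{seifert}

We show that the loop product singles out $\fz$.

\begin{proposition}\label{ann}
We have $\fz=\{\xi\in\fL:\xi\bullet\fL=0\}$. Moreover, $\fz=\fL$ if and only if $M$ has no Seifert piece.
\end{proposition}

We first list the tori in a Seifert piece. Let $v$ be a vertex over such a piece and put $h=h_v$. The group $\Gamma=\pi_v/\Phi_v$ acts discretely on a convex set $X\subset H^2$, whose boundary lines correspond to the edges at $v$. The subgroup $\pi_v^+$ is the preimage of the orientation preserving subgroup $\Gamma^+$.

An \emph{inner axis} is the axis of a hyperbolic element of $\Gamma^+$ that is not a boundary line. The elements of $\pi_v^+$ that translate along an inner axis $A$ form a group $\Lambda_A\cong\Z^2$, carried by a vertical immersed torus. Every rank $2$ abelian subgroup of $\pi$ fixes a point of $\cT$, and so lies in some $\Lambda_e$ or some $\Lambda_A$.

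Call $y\in\pi_v^+$ \emph{good} if its image generates the whole stabilizer in $\Gamma$ of an inner axis.

\begin{lemma}\label{good}
Every inner axis is crossed by the axis of a good element. The good elements, together with $h$, span $H_1(\pi_v^+;\C)$.
\end{lemma}

\begin{proof}
Let $y_0\in\pi_v^+$ project to a generator of the stabilizer of a boundary line $A_0$, and let $g\in\pi_v^+$ satisfy $gA_0\neq A_0$. By Lemma \ref{fuchs} in Appendix A, $gy_0^n$ is good for all large $n$. Its axis tends to a line joining an end of $A_0$ to an end of $gA_0$. We can choose $A_0$ and $gA_0$ on opposite sides of a given inner axis, which proves the first claim. The classes of $gy_0^n$ and $gy_0^{n+1}$ span those of $g$ and $y_0$, which proves the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ann}]
The tori $T_S$ can be pushed off themselves, off each other and off the tori inside the pieces. Hence $\fz\bullet\fL=0$.

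Suppose $\xi\bullet\fL=0$. Modulo $\fz$, write $\xi$ as a sum of contributions from the Seifert pieces. The contribution of the piece under $v$ has the form
\[
\sum_j\xi_j+\sum_ic_i[\Lambda_{A_i}]_{g_i}.
\]
Here $\xi_j\in H_2(Z(h^j))=H_2(\pi_v^+)$ is a combination of vertical tori. The index $j$ runs over nonzero integers, and only over positive ones if $\pi_v^+\ne\pi_v$. The $g_i\notin\Phi_v$ are pairwise nonconjugate and $c_i\neq0$. We may assume $Z(g_i)=\Lambda_{A_i}$, since otherwise $Z(g_i)$ is a Klein bottle group and has no $H_2$.

Let $y$ be good, with axis $A$. Vertical tori meet in fibers, one for each crossing of the axes below them. Therefore $\xi\bullet[\Lambda_A]_{y^n}$ is a sum of the following terms.
\begin{enumerate}
\item[(a)] A term $\pm c_i(gy^n,h)$ for each conjugate $g$ of $g_i$ in $\pi_v$ whose axis crosses $A$, with $g$ taken up to conjugation by $\langle y\rangle$. There are finitely many of these.
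\item[(b)] A term $\pm(\xi_j\cdot y)(h^jy^n,h)$ for each $j$, where $\xi_j\cdot y$ is the intersection number in the cover of the piece that corresponds to $\pi_v^+$.
\item[(c)] If $\pi_v^+\neq\pi_v$, multiples of $(h^{-j}y^n,h)$ coming from the second lift of $y$ to that cover.
\end{enumerate}

Take $n$ large. By Lemma \ref{fuchs}, each $w=gy^n$ in (a) is good. Hence $Z(w)=\langle w,h\rangle\cong\Z^2$ and $(w,h)\neq0$. Likewise $Z(h^jy^n)=\langle y,h\rangle$ for all $j$, so $(h^jy^n,h)\neq0$.

We claim that these terms lie in different components of $\LL M$. All the elements involved fix $v$ and no edge, so an element conjugating one to another lies in $\pi_v$.
\begin{itemize}
\item If it conjugates $w=gy^n$ to $g'y^n$, then by Lemma \ref{fuchs} it lies in $\langle y\rangle\langle w\rangle\langle h\rangle$. So $g'=y^agy^{-a}$ for some $a$.
\item The element $w$ is not conjugate to $h^jy^n$, since its image in $\Gamma$ is not a proper power.
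\item An element conjugating $h^jy^n$ to $h^{j'}y^n$ lies in the abelian group $\langle y,h\rangle$. So $j=j'$.
\end{itemize}

Since the sum vanishes, there are no terms of type (a), and $\xi_j\cdot y=0$ for all $j$. This holds for every good $y$. By Lemma \ref{good} there are no $g_i$ at all. Since also $\xi_j\cdot h=0$, each $\xi_j$ has zero intersection with every loop in the cover. By Lefschetz duality $\xi_j$ comes from the boundary, so it lies in $\fz$. Hence $\xi\in\fz$.

If there is no Seifert piece, then $\fL=\fz$ by the list of tori above. If there is one, take a good $y$ with axis $A$. The argument just given shows that $[\Lambda_A]_y\bullet\fL\neq0$.
\end{proof}

\section{Twisting Loops along Tori}

We now describe $V$ as a module over $\fz$. Let $\gamma$ be a translation of length $m$. Put $\Lambda_p=\Lambda_{e_p}$, identify $\Lambda_{p+m}$ with $\Lambda_p$ by means of $\gamma$, and set $U=\Lambda_1\times\dots\times\Lambda_m$. For $\lambda\in U$, the \emph{twist}
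\[
\gamma_\lambda=\lambda_1\lambda_2\cdots\lambda_m\gamma
\]
is a translation whose axis passes through $e_1,\ \lambda_1e_2,\ \lambda_1\lambda_2e_3,\dots$. It has the same turns as $\gamma$. Inserting $g\in\Lambda_p$ at its $p$-th edge, as in Lemma \ref{formula}, replaces $\lambda_p$ by $g\lambda_p$.

Let $B\subset U$ consist of the elements
\[
(b_0b_1^{-1},\ b_1b_2^{-1},\ \dots,\ b_{m-1}b_m^{-1}),\qquad b_p\in\Phi_{v_p},\quad b_m=\gamma b_0\gamma^{-1}.
\]
By (T2), the $p$-th coordinate is trivial only if $b_{p-1}=b_p=1$. So $Q=U/B$ has rank $2m-s$, where $s$ is the number of Seifert vertices among $v_1,\dots,v_m$. For $f\in\fF$ put
\[
\theta(f)=\sum_{p=1}^mf_{e_p}\in\C[Q].
\]
We let $f$ act on $\C[Q]$ as multiplication by $\theta(f)$.

\begin{lemma}[Embedding Lemma]\label{embed}
The span $V_{\rm tr}\subset V$ of the classes of translations embeds $\fF$-equivariantly in a direct sum of modules $\C[Q]$. If $\gamma$ is asymmetric, then $\lambda\mapsto[\gamma_\lambda]$ embeds its module $\C[Q]$ in $V$.
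\end{lemma}

\begin{proof}
We claim that $\gamma_\lambda$ and $\gamma_\mu$ are conjugate by an element fixing $e_1$ if and only if $\mu\lambda^{-1}\in B$. If $\mu_p=b_{p-1}\lambda_pb_p^{-1}$ for all $p$, then $\gamma_\mu=b_0\gamma_\lambda b_0^{-1}$. Conversely, suppose that $u$ fixes $e_1$ and $u\gamma_\lambda u^{-1}=\gamma_\mu$. Put
\[
b_p=(\mu_1\cdots\mu_p)^{-1}u(\lambda_1\cdots\lambda_p),\qquad b_0=u.
\]
Since $u$ carries one axis to the other, $b_p$ fixes $e_p$ and $e_{p+1}$ for $1\le p\le m$. Hence $b_p\in\Phi_{v_p}$ by (T1). Moreover $b_m=\gamma b_0\gamma^{-1}$ and $\mu_p=b_{p-1}\lambda_pb_p^{-1}$. This proves the claim.

Let $W$ have as its basis the conjugacy classes of pairs consisting of a translation and a marked edge on its axis. The formula of Lemma \ref{formula}(i) defines an action of $\fF$ on $W$. By the claim, $W$ is a direct sum of modules $\C[Q]$, one for each orbit under twisting. Moving the mark to the next edge commutes with the action. Therefore summing over the $m$ positions of the mark embeds $V_{\rm tr}$ in $W$.

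If $\gamma$ is asymmetric, a conjugacy between two of its twists shifts the axis by a multiple of $m$. It can therefore be chosen to fix $e_1$, and the second assertion follows from the claim.
\end{proof}

The ring $\C[Q]$ is the product of the coordinate rings of the components $Y$ of $\Hom(Q,\C^*)$. In particular it has no nilpotent elements. The operators in $\fz$ commute, so $V$ is a module over the symmetric algebra of $\fz$.

\begin{definition}
An element $x\in V$ is \emph{pure} if its annihilator in this symmetric algebra is a prime ideal. In that case $d(x)$ denotes the transcendence degree over $\C$ of the quotient by this ideal. We call $x$ \emph{long} if it is pure and $d(x)\geq5$.
\end{definition}

We call $(\gamma,Y)$ a \emph{model} of $x$ if a polynomial in elements of $\fF$ kills $x$ exactly when its image under $\theta$ vanishes on $Y$.

\begin{lemma}\label{dim}
Every long element has a model with $m\geq3$. If $\gamma$ is asymmetric, then each $(\gamma,Y)$ is a model of a pure element. If $x$ has a model with $m\ge3$, then $d(x)=2m-s$.
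\end{lemma}

\begin{proof}
By Lemmas \ref{formula} and \ref{embed}, the annihilator of $x$ is a finite intersection of ideals defined by pairs $(\gamma,Y)$, and possibly of the maximal ideal generated by $\fz$. If it is prime, it equals one of them. So a long $x$ has a model, and $5\le d(x)\le\dim Y\le2m$ gives $m\geq3$. For the second assertion, take the idempotent of $Y$ in $\C[Q]\subset V$.

Let $m\geq3$. The description of $B$ gives
\begin{equation}\label{B}
B\cap\Lambda_p=1,\qquad B\cap(\Lambda_p\times\Lambda_{p+1})=\{(b,b^{-1}):b\in\Phi_{v_p}\},
\end{equation}
and $B\cap(\Lambda_p\times\Lambda_q)=1$ when $p,q$ are distinct and not adjacent modulo $m$.

Let $\Omega$ be an algebraic closure of the function field of $Y$. Let $\chi_p:\Lambda_p\to\Omega^*$ be the characters given by the generic point. By \eqref{B}, each $\chi_p$ generates a field of transcendence degree $2$, and any two of them generate one of degree at least $3$.

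Fix an edge $e$ and consider the characters $g\mapsto\chi_p(ugu^{-1})$ of $\Lambda_e$, for $1\le p\le m$ and for the cosets $u\Lambda_e$ with $ue\in\{e_p,\bar e_p\}$. They are pairwise distinct. For different $p$ this follows from the transcendence degrees. For the two cosets that occur at a Klein bottle, it holds because $\chi_p$ is injective.

The values $\theta(f)$ determine the signed sum of these characters as a function on $\Lambda_e\setminus\{1\}$. Distinct characters remain linearly independent on this set, because the delta function of an infinite group is not a finite combination of characters. So an automorphism of $\Omega$ fixing $\C$ and all the $\theta(f)$ permutes these finitely many characters. Hence their values are algebraic over the field generated by the $\theta(f)$, and $d(x)=\dim Y=2m-s$.
\end{proof}

For $x\in V$ let $K(x)=\{f\in\fF:z(f)\cdot x=0\}$. These spaces contain the kernel of $z$, so their sums, intersections and inclusions can be read in $\fz$.

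Say that $f_e$ is \emph{fibered} if it lies in $\C[\Phi_v]+\C[\Phi_w]$, where $v,w$ are the ends of $e$. Say that $f$ is \emph{balanced} at a turn $(e,e')$ with middle vertex $v$ if $f_e$ and $f_{e'}$ are fibered and their parts in $\C[\Phi_v]$ add up to zero.

\begin{lemma}\label{linear}
Let $x$ be long, with model $(\gamma,Y)$. Then $f\in K(x)$ if and only if $f$ is balanced at every turn of $\gamma$.
\end{lemma}

\begin{proof}
Two elements of $Q$ give proportional functions on $Y$ exactly when they agree modulo torsion. Pairwise nonproportional ones are linearly independent.

Take nontrivial elements of the factors $\Lambda_p$. By \eqref{B}, and since $\Phi_{v_p}$ is a direct summand of $\Lambda_p$ and of $\Lambda_{p+1}$, two of them agree modulo torsion in only one way: they are the copies in $\Lambda_p$ and $\Lambda_{p+1}$ of one element of $\Phi_{v_p}$. These copies are equal in $Q$. So $\theta(f)$ vanishes on $Y$ exactly when its terms cancel in such pairs.
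\end{proof}

For a long $x$ with model $(\gamma,Y)$, put $F(x)=F(\gamma)$. By Lemma \ref{linear}, this is the set of $S$ such that some family supported over $S$ does not kill $x$, so it does not depend on the model. By Lemmas \ref{realize} and \ref{dim}, the sets $F(x)$ are exactly the nonempty connected sets of edges of $G(M)$.

\section{Proof of Main Theorem: Part I, The Geometry and the Graph}

Let $\varphi:\HH_*(M)\to\HH_*(M')$ be an isomorphism.

\subsection{The geometry}
If a prime manifold is not geometric, then $R=\C$ and there are long elements. A long element lies in no finite dimensional $\fL$-invariant subspace. Together with Lemma \ref{nonasph} and Proposition \ref{geom}, this separates the eight geometries from each other and from the nongeometric case. Part (i) of Theorem \ref{main} follows.

From now on $M$ and $M'$ are not geometric. By Proposition \ref{ann}, $\varphi$ preserves $\fz$. Hence it preserves long elements, their annihilators, and the numbers $d(x)$.

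\subsection{The edges}
For each $S\in\cS$ choose an edge $e$ over it and an element $g_S\in\Lambda_e$ in neither of the two fiber groups. If $S$ is a Klein bottle, we also require that $g_S$ not commute with the elements reversing $e$. Let $\kappa_S(f)$ be the coefficient of $g_S$ in $f_e$. This is a nonzero functional on $\fF$. By Lemma \ref{linear} it vanishes on $K(x)$ whenever $x$ is long and $S\in F(x)$.

For long $x$ and $x'$ we therefore have
\begin{equation}\label{disjoint}
K(x)+K(x')=\fF\iff F(x)\cap F(x')=\emptyset.
\end{equation}
Indeed, if the sets are disjoint, every family is a sum of one vanishing over $F(x)$ and one vanishing over $F(x')$. If they share $S$, then $\kappa_S$ vanishes on the sum.

Every single edge occurs among the sets $F(x)$. So $F(x)\subset F(x')$ holds exactly when each $F(x'')$ that meets $F(x)$ also meets $F(x')$. By \eqref{disjoint}, $\varphi$ induces an isomorphism between the ordered sets of nonempty connected sets of edges. On minimal elements this is a bijection
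\[
\beta:\cS\to\cS',\qquad\text{with}\quad F(\varphi x)=\beta F(x).
\]

\subsection{The circuits}
Consider the subspace
\[
N=\{\eta\in\HH_1:\ \zeta\cdot(\zeta'\bullet\eta)=0\ \text{ for all }\zeta,\zeta'\in\fz\},
\]
which $\varphi$ preserves. By Lemma \ref{formula} it contains the classes of constant loops.

A translation $\gamma$ has cyclic centralizer, so $H_1(Z(\gamma))$ is spanned by $\Delta[\gamma]$. Any $\eta\in\HH_1$ is therefore a sum $a+\eta'+\Delta x$, with $a\in H_1(M)$, $\fz\bullet\eta'=0$ and $x\in V_{\rm tr}$. If $\eta\in N$, then $\zeta\cdot(\zeta\cdot x)=0$ for every $\zeta\in\fz$. Since $\C[Q]$ has no nilpotents, Lemma \ref{embed} gives $\zeta\cdot x=0$. Hence $\zeta\bullet\eta=\zeta\bullet a$.

Now let $x$ be long with $F(x)=\{S\}$. We claim that, for $\eta\in N$,
\[
\{f:z(f)\bullet\eta=0\}+K(x)=\fF\iff a\cdot T_S=0.
\]
If $a\cdot T_S=0$, the families supported over $S$ lie in the first summand, and those vanishing over $S$ lie in the second. If $a\cdot T_S\neq0$, then $S$ is a torus. By (T1), $g_S$ fixes no edges other than $e$ and $\bar e$. So the coefficient of $[g_S]$ in $z(f)\bullet a$ is $\pm(a\cdot T_S)\kappa_S(f)$, and $\kappa_S$ vanishes on both summands. This proves the claim.

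As $a$ varies, the vectors $(a\cdot T_S)_{S\in\cS}$ run through all $1$-cycles of $G(M)$. By the claim, $\beta$ preserves the supports of $1$-cycles. It therefore preserves circuits, which are the minimal nonempty supports. By Lemma \ref{whitney} in Appendix B, $\beta$ is induced by an isomorphism of graphs $\Psi:G(M)\to G(M')$.

\section{Proof of Main Theorem: Part II, The Labels}

\subsection{The types of the pieces}
Let $\delta(S)$ be the greatest common divisor of the numbers $d(x)$, for $x$ long with $F(x)=\{S\}$. It is preserved by $\beta$.

If $S$ is a loop or a Klein bottle, translations crossing only $S$ have every length. Otherwise they have every even length and alternate between the two pieces. Lemma \ref{dim} gives
\begin{equation}\label{delta}
\delta(S)=\begin{cases}2-r(P)&\text{if $S$ is a loop at $P$},\\ 4-r(P)-r(P')&\text{if $S$ joins $P\neq P'$.}\end{cases}
\end{equation}
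The second line includes Klein bottles, for which one of the labels is $2$.

Call a vertex \emph{principal} if it carries a loop or two edges that are not parallel. A principal vertex $P$ has $r(P)\le1$. If it carries a loop, \eqref{delta} determines $r(P)$. Otherwise choose two edges $S_1,S_2$ whose only common vertex is $P$. For a connected set $F$, let $K_F$ be the intersection of the $K(x)$ over all long $x$ with $F(x)=F$. We claim that
\[
r(P)=0\iff K_{\{S_1\}}\cap K_{\{S_2\}}\subset K_{\{S_1,S_2\}}.
\]

By Lemmas \ref{realize} and \ref{linear}, $K_F$ consists of the families balanced at all turns between edges over $F$. Suppose $r(P)=0$. A turn between $S_1$ and $S_2$ then requires only that $f$ be fibered on its two edges. This already holds for $f\in K_{\{S_1\}}\cap K_{\{S_2\}}$.

Suppose $r(P)=1$. Put $\tau(v)=h_v+h_v^{-1}$ if $v$ lies over $P$, and $\tau(v)=0$ otherwise. Define $f_e=\tau(w)-\tau(v)$ when $e$ lies over $S_1$ and runs from $v$ to $w$, and $f_e=0$ for all other edges. This family is balanced at the turns over $S_1$ and at those over $S_2$, but not at a turn from $S_1$ to $S_2$. The claim follows.

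So $\Psi$ preserves $r$ on principal vertices. If there is a principal vertex, then every other vertex is adjacent to one, and \eqref{delta} determines its label.

If there is none, the graph consists of two vertices joined by parallel edges, and \eqref{delta} determines the sum of the two labels. The only ambiguity is between $\{1,1\}$ and $\{0,2\}$. It is settled by whether $\fz=\fL$, by Proposition \ref{ann}. After composing $\Psi$ with the exchange of the two vertices if necessary, $\Psi$ preserves $r$.

\subsection{The intersection numbers of the fibers}
Let $S$ be a torus with $r=1$ at both ends; it may be a loop. Fix an edge $e$ over $S$, running from $v$ to $w$, and put $\Lambda=\Lambda_e$. Then $\iota(S)=[\Lambda:\Phi_v\Phi_w]$.

Consider the long elements $x$ with $F(x)=\{S\}$ and $d(x)=6$. Their models have $m=6$. By Lemma \ref{linear}, $K(x)$ is contained in the space $K^*$ of families for which $f_e$ is fibered. We claim that $K(x)=K^*$ exactly when every turn of the model has the form
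\begin{equation}\label{return}
(e_p,\ u\bar e_p)\quad\text{with } u\in\pi_{v_p}^+.
\end{equation}
Every family in $K^*$ is balanced at such a turn. Conversely, the family supported over $S$ with $f_{e_p}=h_{v_p}$ is balanced at $(e_p,e_{p+1})$ only if this turn has the form \eqref{return}. This proves the claim.

By (T3) there are asymmetric translations of length $6$ with all turns of the form \eqref{return}. So the elements with $K(x)=K^*$ are those, among the ones considered, for which $K(x)$ is largest. This condition is preserved by $\varphi$. We show that these elements have exactly $\iota(S)$ different annihilators.

For any model of such an element, number the axis so that $e_1$ lies in the orbit of $e$. Identify each $\Lambda_p$ with $\Lambda$ by an element of $\pi$ carrying $e$ to $e_p$ or $\bar e_p$. Then $\Hom(Q,\C^*)$ is the group of cyclic sequences $(\chi_1,\dots,\chi_6)$ of characters of $\Lambda$ such that
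\[
\chi_p=\chi_{p+1}\ \text{ on $\Phi_w$ for odd $p$, and on $\Phi_v$ for even $p$.}
\]
On this group $\theta(f)=\sum_p(-1)^{p+1}\chi_p(f_e)$. Neither description depends on $\gamma$.

The character $\varepsilon=\chi_1\chi_2^{-1}\chi_3\chi_4^{-1}\chi_5\chi_6^{-1}$ is trivial on $\Phi_v\Phi_w$. Use $\chi_1$ and the ratios $\chi_p/\chi_{p+1}$ as coordinates. The three odd ratios range over a copy of $\C^*$ and have product $\varepsilon$. The three even ratios range over another copy and have product $\varepsilon^{-1}$. So each of the $\iota(S)$ characters of $\Lambda/\Phi_v\Phi_w$ occurs as $\varepsilon$ on exactly one component $Y$.

Suppose two components define the same prime ideal. Embed their function fields in one field so that the functions $\theta(f)$ agree. By linear independence of characters, the two generic points give the same formal sum $\sum_p(-1)^{p+1}\chi_p$. They therefore give the same $\varepsilon$, and the components coincide.

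Hence $\iota(\beta S)=\iota(S)$, and Theorem \ref{main} is proved. \qed

\section{3-Manifolds with the Same Loop Homology}

\subsection{Homology spheres with hyperbolic pieces}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(i)}]
One direction follows from Theorem \ref{main}. For the other we work over $\Z$. A homology sphere contains no Klein bottle, and all the groups $\Phi_v$ are trivial here. There are four kinds of components of $\LL M$:
\begin{enumerate}
\item the contractible loops, with the homology of $S^3$;
\item one torus for each nontrivial element of each $\pi_1(S)$, $S\in\cS$;
\item one circle for each positive power of each primitive nonperipheral class in a piece, of which there are countably infinitely many;
\item one circle for each conjugacy class of translations.
\end{enumerate}
The operator $\Delta$ is determined by the groups $\pi_1(S)$ and, on the circles, by the exponent of a class over its primitive root. Apart from multiplication by the unit, the only nonzero products are
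\begin{equation}\label{prod}
z(f)\bullet(\gamma^n,\gamma)=\sum_{p=1}^m[f_{e_p}\gamma^n],
\end{equation}
for primitive translations $\gamma$ of length $m$.

Fix an isomorphism of the trees, and orientation preserving isomorphisms between the groups of corresponding tori. Choose a base point on each torus. For two boundary tori $S_1,S_2$ of a piece, possibly equal, consider the homotopy classes of paths in the piece between their base points that cannot be homotoped into the boundary. By (T1) and (T3), the group $\pi_1(S_1)\times\pi_1(S_2)$ acts freely on this set with countably infinitely many orbits. So there are equivariant bijections between the corresponding sets for $M$ and $M'$.

A conjugacy class of translations is a cyclic word in these paths, up to moving elements of the torus groups across the junctions. Our bijections therefore match the components of kind (4). They commute with powers and with the insertions in \eqref{prod}. Finally, match the primitive classes of kind (3) arbitrarily. The result is an isomorphism.
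\end{proof}

\subsection{Circle bundles}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(ii)}]
Regard $\Gamma=\pi_1(\Sigma)$ as a subgroup of $PSL_2(\R)$. Its preimage in $\widetilde{SL}_2$ is a central extension by $\langle t\rangle\cong\Z$, with Euler number $\pm\chi(\Sigma)$. Each $a\in\Gamma$ has a unique lift $\sigma(a)$ with a fixed point on the universal cover of $\partial H^2$. The section $\sigma$ commutes with conjugation and with powers.

If the axes of $a$ and $b$ cross, both elements map an arc between their attracting points into itself. Their lifts do the same for a lift of this arc, so $\sigma(ab)=\sigma(a)\sigma(b)$. This is the additivity of the winding number in \cite{BC}.

Write $\sigma(a)\sigma(b)=\sigma(ab)t^{c(a,b)}$. Let $h$ be the fiber of $M_k$, and let $\bar g$ denote the image of $g\in\pi_1(M_k)$ in $\Gamma$. For $j\in\Z$, define a new group law on $\pi_1(M_k)$ by
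\[
g*g'=gg'h^{\,j\,c(\bar g,\bar g')}.
\]
This is a central extension with Euler number $k\pm j\chi(\Sigma)$. For a suitable $j$ it is $\pi_1(M_{k'})$.

By the properties of $\sigma$, the two laws have the same conjugation action. They also give the same product whenever $\bar g$ and $\bar g'$ commute or have crossing axes. So the two groups have the same conjugacy classes, and the same centralizers $Z(g)\cong\Z^2$ for noncentral $g$.

The component of $h^n$ has the homology of the manifold. Since $k,k'\neq0$, in both manifolds the fiber is rationally null homologous, $H_1=H_1(\Sigma;\Q)$, and $H_2$ consists of the vertical classes over $H_1(\Sigma;\Q)$. We have thus identified the two loop homologies as graded vector spaces. It remains to compare the operations.

On noncentral components, $\Delta$ is determined by the group $Z(g)$. On the component of $h^n$ it sends $a\in H_1$ to $\pm n$ times the vertical class over $a$, and it vanishes in the other degrees.

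Multiplication by the fundamental class in the component of $h^n$ shifts $[g]$ to $[gh^n]$ by the identity of $Z(g)$. So products with central components reduce to products with constant loops. Apart from the unit, these are given by intersection numbers on $\Sigma$.

A product of two classes in noncentral components vanishes for degree reasons unless one of them is the class of a vertical torus. It is then a signed sum, over crossings of axes, of classes $[gg']$ or $(gg',h)$. Here $\bar g$ and $\bar g'$ have crossing axes, so $g*g'=gg'$. Hence all the operations agree.
\end{proof}

Since $H_1(M_k;\Z)$ has torsion subgroup $\Z/k$, this gives infinitely many pairwise nonhomeomorphic Seifert manifolds with the same rational loop homology.

\appendix

\section{Large Powers in Plane Hyperbolic Groups}

The following is a variant of the noncancellation lemma of \cite{CG}.

\begin{lemma}\label{fuchs}
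Let $\Gamma$ be a discrete group of isometries of $H^2$. Let $y\in\Gamma$ be an orientation preserving hyperbolic element that generates the stabilizer of its axis $A$, with repelling and attracting points $y^-$ and $y^+$. Let $g,g'\in\Gamma\setminus\langle y\rangle$ preserve orientation. Then for all large $n$:
\begin{enumerate}
\item[(i)] $w=gy^n$ is hyperbolic and generates the stabilizer of its axis;
\item[(ii)] every $u\in\Gamma$ with $uwu^{-1}=g'y^n$ lies in $\langle y\rangle\langle w\rangle$.
\end{enumerate}
As $n\to\infty$, the axis of $w$ tends to the line from $y^-$ to $gy^+$, which is not the axis of any element of $\Gamma$.
\end{lemma}

\begin{proof}
In a discrete group, two axes with a common endpoint coincide. So $A$ and $gA$ have no common endpoint. It follows that $w$ is hyperbolic for large $n$, and that its fixed points tend to $y^-$ and $gy^+$. The limit line shares exactly one endpoint with $A$, so it is not an axis.

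Fix $o\in A$, and let $\ell$ be the translation length of $y$. The translates of $[y^{-n}o,o]\cup[o,go]$ under $\langle w\rangle$ form a broken line. Its long segments have length $n\ell$ and lie on the lines $w^kA$. Any two consecutive such lines are a translate of the divergent pair $A,gA$. Hence, for large $n$, the broken line is a quasigeodesic within a distance of the axis of $w$ that is bounded independently of $n$. The same holds for $w'=g'y^n$.

Suppose $u$ carries the axis of $w$ to that of $w'$. Then for some $k,k'$ the lines $A$ and $w'^{-k'}uw^kA$ stay a bounded distance apart along a segment of length at least $n\ell/2-O(1)$. Up to $\langle y\rangle$, only finitely many translates of $A$ come within a given distance of $A$. Each of them other than $A$ stays that close only along a bounded segment. So for large $n$ the two lines coincide, and $w'^{-k'}uw^k=y^a$ for some $a$.

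If $g'=g$, then $y^a$ preserves the axis of $w$, which differs from $A$. So $a=0$ and $u\in\langle w\rangle$, which proves (i). If $uwu^{-1}=w'$, then $u=y^aw^{k'-k}$, which proves (ii).
\end{proof}

\section{Recovering a Graph from Its Edges}

We need a form of Whitney's theorem on line graphs \cite{Wh} that allows loops and parallel edges.

\begin{lemma}\label{whitney}
Let $G$ and $G'$ be finite connected graphs with at least one edge. Let $\beta$ be a bijection between their edges such that $\beta$ and $\beta^{-1}$ preserve connected sets and circuits. Then $\beta$ is induced by an isomorphism of graphs.
\end{lemma}

\begin{proof}
A set of edges that meet pairwise either has a common vertex or contains a circuit of length three. The edges at a vertex $P$ contain no such circuit, so their images have a common vertex.

Loops and pairs of parallel edges are the circuits of length one and two, so $\beta$ preserves them. If $P$ is principal, that is, if it carries a loop or two nonparallel edges, the common vertex of the images is therefore unique and principal. Applying the same argument to $\beta^{-1}$, we obtain a bijection between principal vertices that preserves incidence with edges.

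Suppose $G$ has a principal vertex. Then each other vertex has a single neighbor, which is principal. So the other vertices correspond to the parallel classes of edges that are not loops and have only one principal end. These classes are preserved by $\beta$, and the bijection extends.

If $G$ has no principal vertex, then both graphs consist of two vertices joined by parallel edges, and the lemma is clear.
\end{proof}

\end{document}
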